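\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ro}{\rho_{\mathrm{odd}}}
\newcommand{\form}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\OSp}{OSp}
\DeclareMathOperator{\SOSp}{SOSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Frac}{Frac}

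\begin{document}

\title[Schur-Weyl duality in odd characteristic]{The exact range of
ortho-symplectic Schur-Weyl duality in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every odd characteristic we determine all $d$ for which the Brauer algebra
is the endomorphism algebra of $V^{\otimes d}$ for the supergroups $\OSp(V)$
and $\SOSp(V)$. For the Lie superalgebra $\osp(V)$ we obtain a sufficient
bound, which is exact if $\dim V_0$ is even and not too small.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the centralizer of the ortho-symplectic supergroup
on tensor space over a field $\kk$ of characteristic $p>2$. Let
$V=V_0\oplus V_1$ be a superspace with $\dim V_0=m$ and $\dim V_1=2n$, carrying
a non-degenerate even supersymmetric form, and put $\delta=m-2n$. The Brauer
algebra $\Br_d(\delta)$ acts on $V^{\otimes d}$ through a homomorphism $\Psi_d$
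whose image commutes with $\OSp(V)$. Our main result says when $\Psi_d$
identifies $\Br_d(\delta)$ with the full centralizer. Set
\[
d_p(m,n)=\min\Big\{a(m+1)+(p-2a)(n+1-a)\ \Big|\
1\le a\le\min\big(n+1,\tfrac{p-1}{2}\big)\Big\}.
\]

\begin{maintheorem}\label{thm:A}
The following are equivalent.
\begin{enumerate}
\item The map $\Psi_d\colon\Br_d(\delta)\to\End_{\OSp(V)}(V^{\otimes d})$ is an
isomorphism.
\item The action of $\Br_d(\delta)$ on $V^{\otimes d}$ is faithful.
\item $d<d_p(m,n)$.
\end{enumerate}
\end{maintheorem}

For example, $d_3(m,n)=m+n+1$ and $d_5(m,n)=\min(m+3n,2m+n)+1$. In general
$d_p(m,n)\le(m+1)(n+1)$, with equality precisely if $mn=0$ or $m+2n<p$. In all
other cases the Brauer algebra also fails to produce all endomorphisms in degree
$d_p(m,n)$, see Corollary~\ref{cor:fft}.

Over $\mathbb C$ the Lie superalgebra $\osp(V)$ has the same invariants as the
connected supergroup $\SOSp(V)$. In characteristic $p$ the two have to be
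distinguished. To treat them, put
\[
\rho(t)=tm+(p-t)(2n+1-t).
\]
Let $\rho_{\min}$ be the minimum of $\rho(t)$ over the integers
$1\le t\le\min(2n+1,p-1)$, and let $\ro$ be the minimum over the odd integers in
this range.

\begin{maintheorem}\label{thm:B}
The map $\Psi_d\colon\Br_d(\delta)\to\End_{\SOSp(V)}(V^{\otimes d})$ is an
isomorphism if and only if
\begin{itemize}
\item $m$ is odd or zero, and $d<d_p(m,n)$, or
\item $m$ is even and positive, $d<d_p(m,n)$ and $2d<\ro$.
\end{itemize}
\end{maintheorem}

\begin{maintheorem}\label{thm:C}
The map $\Psi_d\colon\Br_d(\delta)\to\End_{\osp(V)}(V^{\otimes d})$ is an
isomorphism if $m>0$ and $2d<\rho_{\min}$. For $m=0$ it is an isomorphism if and
only if $d\le n$. For even $m>0$ with $2n\le m+p-3$ it is an isomorphism if and
only if $2d<\ro$.
\end{maintheorem}

Over $\mathbb C$, Ehrig and Stroppel \cite[Theorem A]{ES} proved the isomorphism
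for $\osp(V)$ when $d\le\lfloor m/2\rfloor+n$, with strict inequality if $n=0$
and $m>0$ is even. The optimal bounds over $\mathbb C$ were found by Y.~Zhang
\cite{Zh}, building on \cite{DLZ,LZ1,LZ2}. They are $d<(m+1)(n+1)$ in general,
and $2d<m(2n+1)$ for $\osp(V)$ with $m>0$ even. Theorems \ref{thm:A} and
\ref{thm:B} give the same bounds as soon as $p>m+2n$, and Theorem~\ref{thm:C}
contains the range of \cite{ES} for every odd $p$.

In positive characteristic the classical case $mn=0$ goes back to De Concini and
Procesi \cite{DP}. Coulembier \cite{Co} obtained some super cases from Ringel
duality, which is available for the Brauer algebra only if $p>d$. Closest to our
results is the work of Coulembier, Etingof, Kleshchev and Ostrik \cite{CEKO} on
the general linear supergroup. They determined when the symmetric group algebra
acts faithfully on tensor superspace, and their answer is likewise the minimum
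of a quadratic function. There a faithful module automatically has the double
centralizer property, since group algebras are self-injective. This argument is
not available for Brauer algebras. To our knowledge neither the faithful range
nor the range of the isomorphism was known in the ortho-symplectic case.

The proof views $\Psi_d$ as the multilinear part of the map which sends a family
of even and odd vectors to its Gram matrix. We show first that for $m$ even and
$2n+1$ odd vectors the Gram entries freely generate the invariants. This adapts
the codimension two argument of Deligne, Lehrer and Zhang \cite{DLZ}; the one
additional odd vector is needed for the exact bound. Serganova's odd
reflections, used as by Brundan and Kujawa \cite{BK}, turn this into a lower
bound for the degree of the kernel and of the cokernel. That bound is the one of
\cite{CEKO}, and we sharpen it by a parity condition on highest weights. Finally
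we write down relations and invariants in the critical degrees. They are powers
of a Berezinian multiplied by the $p$-th power of a Pfaffian. Similar products
occur for the adjoint action of the general linear supergroup, see \cite{GMZ}.

Two questions are not settled here. One is the exact range for the Lie
superalgebra outside the cases listed in Theorem~\ref{thm:C}. The other is
whether $\Psi_d$ maps onto $\End_{\OSp(V)}(V^{\otimes d})$ for all $d$ when
$m+2n<p$; the general linear analogue of this is asked in \cite{CEKO}.

\section{The supergroup}

Extension of scalars does not affect the theorems, so we take $\kk$ to be
algebraically closed. For a supercommutative $\kk$-algebra $\Lambda$ we extend
the form $\form{-}{-}$ to the right $\Lambda$-module $V_\Lambda=V\otimes\Lambda$.

\begin{definition}
The supergroup $G=\OSp(V)$ assigns to $\Lambda$ the group of even isometries of
$V_\Lambda$. The Berezinian restricts to a character $\chi$ of $G$ with
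$\chi^2=1$, whose kernel is $G^\circ=\SOSp(V)$. The Lie superalgebra of $G$ is
$\fg=\osp(V)$.
\end{definition}

On purely even algebras $G$ is $\mathrm O(V_0)\times\mathrm{Sp}(V_1)$, and $\chi$
is the determinant of the first factor. If $m=0$ then $G=G^\circ$. If $m>0$, the
$G^\circ$-invariants of a $G$-module are the direct sum of the invariants and the
semi-invariants of character $\chi$. An even vector $v\in V_\Lambda$ with
$\form vv$ invertible defines a reflection in $G(\Lambda)$, on which $\chi=-1$.

\begin{lemma}\label{lem:GS}
Let $\Lambda$ be local, and let $M\subset V_\Lambda$ be spanned by homogeneous
vectors with invertible Gram matrix. Then $V_\Lambda=M\oplus M^\perp$, and both
summands are orthogonal sums of non-degenerate free modules of rank $1|0$ and
$0|2$. If all even units of $\Lambda$ are squares, then $M$ is determined up to
isometry by its rank, and every isometric embedding $M\to V_\Lambda$ extends to
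an element of $G(\Lambda)$.
\end{lemma}

\begin{proof}
This is the Gram--Schmidt process, see \cite[Proposition 2.13]{DLZ}. Square roots
are needed only to normalize the even basis vectors. An embedding extends because
the two orthogonal complements have the same rank.
\end{proof}

\section{The Brauer algebra}

The algebra $\Br_d(\delta)$ has a basis indexed by the perfect matchings of $2d$
points. Under $\Psi_d$, crossings act by the signed flip, and caps and cups by
the form and its dual, see \cite[Section 3]{ES}. The form gives a $G$-equivariant
isomorphism $\End_\kk(V^{\otimes d})\cong(V^*)^{\otimes 2d}$. It carries the image
of a matching to the product of the forms $\form{v_i}{v_j}$ over its pairs
$\{i,j\}$. We now place these multilinear maps inside a map of polynomial rings.

Let $E$ be the superspace with a basis labelled by the \emph{even indices}
$1,2,\dots$ and the \emph{odd indices} $1',2',\dots$. The algebra
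$P=\Sym(E\otimes V^*)$ consists of the polynomial functions of vectors
$v_i\in V_\Lambda$, where $v_i$ has the parity $|i|$ of its index. The algebra
$A=\Sym(\Sym^2E)$ is the free supercommutative algebra on elements $q_{ij}$ of
parity $|i|+|j|$ with $q_{ji}=(-1)^{|i||j|}q_{ij}$.

\begin{definition}
The \emph{Gram map} is the algebra homomorphism
\[
\gamma\colon A\longrightarrow P,\qquad q_{ij}\longmapsto\form{v_i}{v_j}.
\]
Let $R=P^G$. For $m>0$ let $R^\chi\subset P$ be the space of semi-invariants of
character $\chi$. Let $B\subset P^\fg$ be the algebra generated by $\gamma(A)$ and
the $p$-th powers of the even coordinates. We set
\[
K=\ker\gamma,\qquad C=R/\gamma(A),\qquad C'=P^\fg/B.
\]
\end{definition}

Both $A$ and $P$ are graded by \emph{weights}. The entry of a weight at $i$ is the
degree in the $i$-th basis vector of $E$, and the \emph{degree} is the sum of all
entries. The matrix units $D_{ij}$ of $\mathfrak{gl}(E)$ act by derivations. The
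operator $D_{ij}$ raises the entry at $i$ and lowers the entry at $j$, and
$D_{ii}$ multiplies a weight vector by its entry at $i$.

For a graded subquotient $F$ of $A$ or $P$, let $F(a|b)$ be the sum of the weight
spaces supported on $\{1,\dots,a,1',\dots,b'\}$. We call $F$ \emph{admissible} if
it inherits the operators $D_{ij}$, and if $F(N|0)$ and $F(0|N)$ inherit the
action of $\GL_N$ for all $N$. All the spaces defined above are admissible.

A \emph{highest weight vector} of $F(N|0)$ or $F(0|N)$ is a non-zero weight vector
fixed by the group $U$ of substitutions $v_j\mapsto v_j+\sum_{i<j}v_ic_{ij}$. Its
weight is a partition, and every non-zero homogeneous component contains such a
vector. Throughout, $N$ is sufficiently large.

Write $F_{[r]}$ for the weight space with entry $1$ at $1,\dots,r$ and $0$
elsewhere. Then $P_{[2d]}=(V^*)^{\otimes2d}$, and $A_{[2d]}$ has a basis indexed
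by the perfect matchings. Moreover $B_{[2d]}=\gamma(A)_{[2d]}$. This proves the
following.

\begin{lemma}\label{lem:dict}
The map $\Psi_d$ is injective if and only if $K_{[2d]}=0$. Its image is
$\End_G(V^{\otimes d})$ if and only if $C_{[2d]}=0$, and it is
$\End_\fg(V^{\otimes d})$ if and only if $C'_{[2d]}=0$. For $m>0$ its image is
$\End_{G^\circ}(V^{\otimes d})$ if and only if $C_{[2d]}=0=R^\chi_{[2d]}$.
\end{lemma}

Given $a$ and $b$, write $P(a|b)=P_\ev\otimes\bigwedge$, where $P_\ev$ is the
polynomial ring in the even coordinates and $\bigwedge$ is the Grassmann algebra
in the odd ones. A bar denotes reduction modulo the odd coordinates. An even
element $f$ with $\bar f\ne0$ is not a zero divisor. Replacing $P_\ev$ by an
algebraic closure of its field of fractions, we embed $P(a|b)$ in a local algebra
$\Lambda$ whose even units are squares. The tautological vectors
$v_i\in V_\Lambda$ are called \emph{generic}. A function is zero if and only if
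it vanishes at them. Any $a_0\le m$ even generic vectors, together with any
$2l\le2n$ odd ones, have an invertible Gram matrix.

\section{The Gram map}

We begin with the numbers of vectors for which the invariants can be described
in all degrees.

\begin{proposition}\label{prop:free}
The map $\gamma\colon A(m|2n+1)\to R(m|2n+1)$ is an isomorphism. If $m>0$, then
$R^\chi(m-1|2n)=0$.
\end{proposition}

\begin{proof}
The orthogonal complement of $m-1$ even and $2n$ odd generic vectors has rank
$1|0$. The corresponding reflection fixes these vectors and has $\chi=-1$. This
gives the second statement.

We prove the first by induction on $m+n$, and omit $(m|2n+1)$ from the notation.
For $V=0$ both algebras are $\kk$. For $(m,n)=(1,0)$ we have $P=\kk[x,\theta]$
with $\theta$ odd and $G=\{\pm1\}$. So $R$ is freely generated by $x^2$ and
$x\theta$, as claimed. In all other cases $A$ has at least two generators of the
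form $q_{ii}$ with $i$ even, or $q_{i'j'}$ with $i<j$. Let $h$ be one of them, and
let $J$ be the set of its indices. We first show that $\gamma$ becomes bijective
after inverting $h$.

Choose an orthogonal decomposition $V=V'\oplus V''$, with $V'$ of dimension $1|0$
if $h=q_{ii}$ and of dimension $0|2$ otherwise. Let $A''$, $P''$, $R''$,
$\gamma''$ be the objects attached to $V''$ and to the indices outside $J$. The
induction hypothesis applies to them. A form for which $h$ is invertible is
determined by three independent data: the value of $h$, the coefficients
$c=(c_{jl})_{j\in J,\,l\notin J}$ of the orthogonal projections of the other basis
vectors onto the span of those in $J$, and the Gram matrix of their orthogonal
components. Hence
\[
A[h^{-1}]=\kk[h^{\pm1},c]\otimes A''.
\]
Now restrict functions to families of the following shape, where $z$ is an
invertible even variable. If $h=q_{ii}$, put $v_i=uz$ for a fixed $u\in V'$ with
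$\form uu=1$, so that $h=z^2$. If $h=q_{i'j'}$, put $v_{i'}=u$ and $v_{j'}=u'z$ for
fixed $u,u'\in V'$ with $\form u{u'}=1$, so that $h=z$. In both cases put
\[
v_l=\sum_{j\in J}v_jc_{jl}+w_l,\qquad w_l\in V''_\Lambda,\qquad l\notin J.
\]
This defines a map $R[h^{-1}]\to\kk[z^{\pm1},c]\otimes P''$. It is injective,
because by Lemma~\ref{lem:GS} the generic vectors can be brought into this shape
by an element of $G(\Lambda)$. Its image lies in $\kk[h^{\pm1},c]\otimes R''$.
Indeed, $\OSp(V'')\subset G$, and in the first case the reflection in $u$ changes
the sign of $z$ and fixes $c$ and the $w_l$. The composite of this map with
$\gamma$ is $\mathrm{id}\otimes\gamma''$, which is an isomorphism onto
$\kk[h^{\pm1},c]\otimes R''$. Therefore $A[h^{-1}]\to R[h^{-1}]$ is bijective.

Since $h$ is not a zero divisor in $A$, the map $\gamma$ is injective. Let
$f\in R$, and let $h_1\ne h_2$ be two generators as above. For large $e$ we can
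write $\gamma(h_i)^ef=\gamma(a_i)$ with $a_i\in A$. Then $h_2^ea_1=h_1^ea_2$, so
$h_1^e$ divides $a_1$. As $\gamma(h_1)$ is not a zero divisor in $P$, we get
$f\in\gamma(A)$.
\end{proof}

The next lemma contains the parity conditions.

\begin{lemma}\label{lem:parity}
\leavevmode
\begin{enumerate}
\item If $\lambda$ is the weight of a highest weight vector of $R(N|0)$, then
$\lambda_1,\dots,\lambda_m$ are even. For $R^\chi(N|0)$ they are odd. For $A(N|0)$
all parts of $\lambda$ are even.
\item If $m\ge2$ and $\mu$ is the weight of a highest weight vector of
$R^\chi(0|N)$, then $\mu_{2n+1}\ne1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f$ be the highest weight vector. Applying an element of $U(\Lambda)$ to
the generic vectors, we can make each of $v_1,\dots,v_m$ orthogonal to all the
other vectors. The value of $f$ at the new family is still non-zero. For $i\le m$
the reflection in $v_i$ changes the sign of $v_i$ and fixes the other vectors.
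Thus $(-1)^{\lambda_i}$ is $1$ for $f\in R$ and $-1$ for $f\in R^\chi$. By
Proposition~\ref{prop:free}, $A(N|0)$ embeds in the invariants for the purely even
space $\kk^N$. This gives the last assertion.

(2) Suppose that $f$ has weight $\mu=(\mu_1,\dots,\mu_{2n},1^s)$ with $s\ge1$.
Using $G(\Lambda)$, move the first $2n$ generic odd vectors into
$V_1\otimes\Lambda$. Using $U(\Lambda)$, move the remaining ones into
$V_0\otimes\Lambda$. So $f$ has non-zero restriction to families of this shape.

A highest weight vector of weight $(1^s)$ for $\GL_s$ spans the determinant
representation. Hence $f$ is multilinear and alternating in the last $s$ vectors
on which it depends. The $V_0$-coordinates of these vectors are odd. The
coefficients of the restriction, as a polynomial in the first $2n$ vectors, are
therefore \emph{symmetric} $s$-linear forms $\omega$ on $V_0$. They satisfy
$\omega\circ g=\det(g)\,\omega$ for $g\in\mathrm O(V_0)$.

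We show that such a form vanishes. Take a basis of $V_0$ consisting of a
hyperbolic pair $u_+,u_-$ and of vectors orthogonal to both. By invariance under
$\mathrm{SO}_2$, the form $\omega$ vanishes on a tuple of basis vectors unless
$u_+$ and $u_-$ occur equally often. In that case the reflection exchanging $u_+$
and $u_-$ permutes the tuple, so the value equals its own negative. Thus
$\omega=0$, a contradiction.
\end{proof}

For the Lie superalgebra we use a super version of an argument of Skryabin
\cite[Theorem 5.4]{Sk}.

\begin{proposition}\label{prop:lie}
With $m'=\max(m-1,0)$ we have $C'(m'|2n)=0$.
\end{proposition}

\begin{proof}
We omit $(m'|2n)$ from the notation. Let $y_1,\dots,y_e$ be the images under
$\gamma$ of the free generators of $A$, and let $Z\subset P_\ev$ be the subring of
$p$-th powers. For a prime ideal $\fp\subset P_\ev$ of height at most one, put
$P_\fp=(P_\ev)_\fp\otimes\bigwedge$. A derivation $\partial$ of $P_\fp$ is given by
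the vectors $a_i=\partial v_i$, and
\[
\partial\form{v_i}{v_j}=\form{a_i}{v_j}\pm\form{v_i}{a_j}.
\]
Over the residue field of $\fp$, the right hand side runs through all
supersymmetric forms which vanish on $T\times T$, where $T$ is the space of linear
relations among the $v_i$. The even vectors are dependent only in codimension at
least two, and the same holds for the existence of two independent relations
among the odd vectors. So $T$ has dimension $0|0$ or $0|1$, and the condition on
$T\times T$ is empty. By Nakayama's lemma there are derivations
$\partial_1,\dots,\partial_e$ of $P_\fp$ with $\partial_iy_j=\delta_{ij}$.

Take $\fp=0$ and write $L=P_{(0)}$. We can add some coordinates $z_1,z_2,\dots$ to
the $y_i$ so that their differentials form a basis of the module of differentials
of $L$. Consider the monomials in the $y_i$ and $z_j$ with exponents less than
$p$, and at most $1$ for odd elements. Applying the dual derivations shows that
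they are linearly independent over $\Frac Z$. By counting, they form a basis of
$L$ over $\Frac Z$.

The derivation $\partial/\partial z_j$ kills all Gram entries. Hence it defines a
skew map $v_i\mapsto a_i$ from the span $M$ of the $v_i$ to $V_L=M\oplus M^\perp$.
This map extends to an element of $\fg\otimes L$: on $M^\perp$ take minus the
adjoint of the component $M\to M^\perp$. So $\partial/\partial z_j$ is an
$L$-linear combination of derivations from $\fg$, and it kills every $f\in P^\fg$.
Consequently $f=\sum_\mu c_\mu y^\mu$, with $c_\mu\in\Frac Z$ and exponents as
above.

Now let $\fp$ have height one. If $\mu$ has maximal degree subject to
$c_\mu\neq0$, then $\partial^\mu f=\pm\mu!\,c_\mu$, so $c_\mu\in P_\fp$.
Subtracting this term and repeating, we see that all $c_\mu$ lie in $P_\fp$. This
holds for every $\fp$, so $c_\mu\in P_\ev\cap\Frac Z=Z$ and $f\in B$.
\end{proof}

\section{The degree bound}

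In this section $F$ is any admissible subquotient of $A$ or $P$.

\begin{lemma}\label{lem:polar}
Suppose that $F$ contains a non-zero weight vector of degree $r$ whose weight has
all entries less than $p$. Then $F_{[r]}\ne0$, and $F(0|r)$ is non-zero in
degree~$r$.
\end{lemma}

\begin{proof}
Let $x\neq 0$ have entry $c$ at $i$, where $0<c<p$, and entry $0$ at $j$. Then
$D_{ij}D_{ji}x=cx$, so $D_{ji}x\neq0$. Thus one unit of the weight can be moved to
any unused index of either parity. Repeating this, we reach every weight of
degree $r$ with entries $0$ and $1$.
\end{proof}

For $a,b\ge0$ consider the convex function
\[
\varphi_{a,b}(t)=t(a+1)+(p-t)(b+1-t).
\]
It satisfies $\varphi_{b,a}(s)=\varphi_{a,b}(p-s)$.

\begin{lemma}\label{lem:bound}
Suppose that $F(a|b)=0$.
\begin{enumerate}
\item Let $\lambda$ be the weight of a highest weight vector of $F(N|0)$. Then
$\lambda_{a+1}\ge1$, and for every integer $t$ with
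$\lambda_{a+1}\le t\le\min(b+1,p-1)$ we have
\begin{equation}\label{eq:tail}
\sum_{i>a}\lambda_i\ \ge\ t+(p-t)(b+1-t).
\end{equation}
Moreover, $|\lambda|\ge\varphi_{a,b}(t)$ for $t=\min(\lambda_{a+1},b+1,p)$.
\item Let $\mu$ be the weight of a highest weight vector of $F(0|N)$. Then
$\mu_{b+1}\ge1$, and $|\mu|\ge\varphi_{a,b}(p-s)$ for $s=\min(\mu_{b+1},a+1,p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (2) is part (1) with the two parities exchanged, so we prove (1). The
inequality $\lambda_{a+1}\ge1$ is immediate from $F(a|b)=0$.

Given a total order on $\{1,\dots,N,1',\dots,b'\}$, call a non-zero weight vector
\emph{primitive} if it is killed by $D_{ij}$ whenever $i$ precedes $j$. Our
highest weight vector is primitive for the order $1<\dots<N<1'<\dots<b'$, since
its odd entries are zero.

We recall the odd reflections, compare \cite[Lemma 4.2]{BK}. Let $y$ be primitive
for an order in which the even index $i$ immediately precedes the odd index $j'$,
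and exchange these two indices. If $D_{j'i}y=0$, then $y$ is primitive for the new
order. Otherwise $D_{j'i}y$ is primitive for it, by the commutation relations and
$D_{j'i}^2=0$. In that case we replace $y$ by $D_{j'i}y$ and say that \emph{a unit
is moved} from $i$ to $j'$. The operator $D_{ij'}D_{j'i}$ multiplies $y$ by the
sum of its entries at $i$ and $j'$. So a unit is moved whenever this sum is not
divisible by $p$.

We perform $b$ rounds of such exchanges. In round $j$ the index $j'$, whose entry
is initially zero, passes the indices $N,N-1,\dots,a+1$ in turn. Call the entries
at $a+1,\dots,N$ the \emph{tail}. Since $F(a|b)=0$, the tail is still non-zero
after the last round.

All entries of the tail are at most $t$. As long as fewer than $p-t$ units have
been moved in the current round, every non-zero entry that is passed therefore
loses a unit. Hence there are two possibilities for each round:
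\begin{enumerate}
\item[(i)] at least $p-t$ units are moved;
\item[(ii)] the tail has fewer than $p-t$ non-zero entries, and each loses a unit.
\end{enumerate}
Once (ii) occurs, it occurs in all later rounds, and $t$ such rounds annihilate
the tail. So the first $b+1-t$ rounds are of type (i). Each of the remaining
$t-1$ rounds moves at least one unit, and at least one unit is left at the end.
This proves \eqref{eq:tail}.

Finally let $t=\min(\lambda_{a+1},b+1,p)$. If $t=b+1$ or $t=p$, then
$\varphi_{a,b}(t)=t(a+1)\le|\lambda|$. Otherwise add
$\lambda_1+\dots+\lambda_a\ge ta$ to \eqref{eq:tail}.
\end{proof}

We obtain the bound of \cite[Theorem A]{CEKO} in the following form.

\begin{corollary}\label{cor:bound}
If $F(a|b)=0$ and $F_{[r]}\ne0$, then
\[
r\ge\min\{\varphi_{a,b}(t)\mid 1\le t\le\min(b+1,p-1)\}.
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:polar} there are highest weight vectors of degree $r$ in
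$F(N|0)$ and in $F(0|N)$. Let $t$ and $s$ be the two minima in
Lemma~\ref{lem:bound}, and write $\varphi=\varphi_{a,b}$. If $t<p$ we are done. If
$t=p$, then $p\le b+1$, and it suffices to show $r\ge\varphi(p-1)$. This is clear
if $\varphi(p)\ge\varphi(p-1)$. Otherwise $\varphi$ is decreasing on
$(-\infty,p-1]$ by convexity, and $r\ge\varphi(p-s)\ge\varphi(p-1)$.
\end{proof}

\section{The Berezinian relations}

We now construct the elements which show that our bounds are attained. Consider
finitely many even indices and $2l$ odd ones, and write
\[
(q_{ij})=\begin{pmatrix}\alpha&\beta\\ \beta'&\zeta\end{pmatrix},\qquad
\alpha'=\alpha-\beta\zeta^{-1}\beta',\qquad
\zeta'=\zeta-\beta'\alpha^{-1}\beta .
\]
Here $\alpha$ is the symmetric block belonging to the even indices, and $\zeta$ is
the skew-symmetric block belonging to the odd ones. The matrix $\alpha'$ is the
Gram matrix of the components of the even vectors orthogonal to the odd vectors.
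The same holds for $\zeta'$ with the roles exchanged; in particular $\zeta'$ is
skew-symmetric. After inverting $\det\alpha$ and $\Pf\zeta$ we have
\[
\det(\alpha')\Pf(\zeta')^2=\det(\alpha)\Pf(\zeta)^2,\qquad
\Pf(\zeta')^p=\Pf(\zeta)^p.
\]
The first identity compares the two standard formulas for the Berezinian. The
second holds because $\Pf\zeta'-\Pf\zeta$ is a sum of even elements of square
zero. Together they give, for every integer $c$,
\begin{equation}\label{eq:ber}
\det(\alpha')^c\,\Pf(\zeta)^{-2c}\,\Pf(\zeta)^{p}
=\det(\alpha)^c\,\Pf(\zeta')^{-2c}\,\Pf(\zeta')^{p}.
\end{equation}

\begin{proposition}\label{prop:relation}
Let $1\le a\le\min(n+1,\frac{p-1}2)$ and $l=n+1-a$. Then
\[
f=\det(\alpha')^a\,\Pf(\zeta)^{p-2a}
\]
is a non-zero element of $K(m+1|2l)$. Its weight has entry $2a$ at each of the
$m+1$ even indices and entry $p-2a$ at each of the $2l$ odd indices.
\end{proposition}

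\begin{proof}
By definition $f$ has only powers of $\Pf\zeta$ in its denominator. By
\eqref{eq:ber} we also have $f=\det(\alpha)^a\Pf(\zeta')^{p-2a}$, which has only
powers of $\det\alpha$ in its denominator. The algebra $A(m+1|2l)$ is free over
the polynomial ring in its even generators, where $\det\alpha$ and $\Pf\zeta$ are
coprime. Hence $f\in A$. It has the stated weight, and it is non-zero modulo the
odd generators.

Evaluate $\gamma(f)$ at the generic vectors. The $2l$ odd vectors and
$v_1,\dots,v_m$ have an invertible Gram matrix, and their orthogonal complement
has rank $0|2a-2$. Let $w$ be the component of $v_{m+1}$ in this complement. Then
$\det\alpha'$ is a multiple of $\form ww$. The latter is a quadratic expression in
the $2a-2$ coordinates of $w$, all of which are odd. So $\form ww^a=0$, and
$\gamma(f)=0$.
\end{proof}

For $t=2n+1$ the element in the next proposition is Sergeev's super Pfaffian. The
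local computation in the proof follows the treatment of that case in
\cite{DLZ,LZ2}.

\begin{proposition}\label{prop:pfaffian}
Let $m>0$, let $t$ be odd with $1\le t\le\min(2n+1,p-1)$, and put $2l=2n+1-t$. Then
$R^\chi(m|2l)$ contains a non-zero element whose weight has entry $t$ at each even
index and entry $p-t$ at each odd index. Its degree is $\rho(t)$.
\end{proposition}

\begin{proof}
We write $\alpha,\zeta,\alpha',\zeta'$ also for the images under $\gamma$. Let
$x\in P_\ev$ be the determinant of the $V_0$-coordinates of $v_1,\dots,v_m$ in an
orthonormal basis. Then $\det(\alpha)/x^2-1$ is nilpotent. The binomial series has
coefficients in $\mathbb Z[\frac12]$, so we can define
\[
f=x^t\big(\det(\alpha)/x^2\big)^{t/2}\,\Pf(\zeta')^{p-t}\in P[x^{-1}].
\]
This element has the stated weight. The two identities preceding \eqref{eq:ber}
show that
\begin{equation}\label{eq:square}
f^2=\det(\alpha')^t\,\Pf(\zeta)^{2(p-t)},\qquad
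\bar f=x^t\,\Pf(\bar\zeta)^{p-t}.
\end{equation}
These two equations determine $f$ among the even elements of
$\Frac(P_\ev)\otimes\bigwedge$.

We show that $f\in P$. Let $\mathcal O$ be the localization of $P_\ev$ at the prime
ideal $(x)$, and let $\Lambda'=\mathcal O\otimes\bigwedge$. It suffices to prove
$f\in\Lambda'$. Over the local algebra $\Lambda'$, the odd vectors and
$v_1,\dots,v_{m-1}$ have an invertible Gram matrix. By Lemma~\ref{lem:GS} their
complement is the orthogonal sum of an even line $u\Lambda'$ and a module of rank
$0|t-1$. Write the component of $v_m$ in the complement accordingly as $uz+w$.
Then
\[
\det\alpha'=h\,(z^2+\Theta),\qquad \Theta=\form ww/\form uu,
\]
with an even unit $h\in\Lambda'$, and $\Theta^{(t+1)/2}=0$. Reduction gives
$x^2=\bar h\bar z^2$. So $x/\bar z$ is a unit of $\mathcal O$, and it lifts to a
square root $\eta\in\Lambda'$ of $h$. The element
\[
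\eta^t\,\Pf(\zeta)^{p-t}\sum_{j=0}^{(t-1)/2}\binom{t/2}{j}z^{t-2j}\,\Theta^j
\]
of $\Lambda'$ satisfies \eqref{eq:square}, and hence equals $f$.

By \eqref{eq:square} the function $f^2$ is $G$-invariant. For the universal point
$g$ of $G$ we therefore have, in $\kk[G]\otimes P$,
\[
\big(f(gv)-\chi(g)f(v)\big)\big(f(gv)+\chi(g)f(v)\big)=0.
\]
Since $t$ is odd, the second factor differs from $2\chi(g)\bar f$ by a nilpotent
element. It is thus not a zero divisor, and $f\in R^\chi$.
\end{proof}

\section{The Isomorphism Theorem}

We can now prove the results of the introduction. By Lemma~\ref{lem:dict} we have
to decide when the weight spaces $K_{[2d]}$, $C_{[2d]}$, $R^\chi_{[2d]}$ and
$C'_{[2d]}$ vanish.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Clearly (1) implies (2). Write $d_p=d_p(m,n)$. For a suitable $a$, the element of
Proposition~\ref{prop:relation} has degree $2d_p$, and all entries of its weight
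are less than $p$. So $K_{[2d_p]}\ne0$ by Lemma~\ref{lem:polar}. Multiplication by
$q_{r+1,r+2}$ embeds $K_{[r]}$ in $K_{[r+2]}$. Hence (2) implies (3).

Now let $r=2d<2d_p$. We must show that $K_{[r]}=C_{[r]}=0$. By
Proposition~\ref{prop:free} we have $K(m|2n+1)=C(m|2n+1)=0$. Put
$\psi=\varphi_{m,2n+1}$, so that
\[
2d_p=\min\{\psi(t)\mid t\text{ even},\ 2\le t\le\min(2n+2,p-1)\}.
\]

\textbf{Case I: $p\le2n+2$ and $\psi(p)<\psi(p-1)$.} Then $\psi$ is decreasing on
$[1,p-1]$. If $K_{[r]}$ or $C_{[r]}$ were non-zero, Corollary~\ref{cor:bound} would
give $r\ge\psi(p-1)\ge2d_p$, a contradiction.

\textbf{Case II: $p>2n+2$ or $\psi(p)\ge\psi(p-1)$.} If $p>2n+2$, then
$2d_p\le\psi(2n+2)=(2n+2)(m+1)$. Otherwise $2d_p\le\psi(p-1)\le\psi(p)=p(m+1)$. In
both situations $r<p(m+1)$.

\smallskip\noindent\textbf{Claim.} \emph{Neither $K(N|0)$ nor $C(N|0)$ has a
highest weight vector of degree $r$ whose weight $\lambda$ has
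$\lambda_1,\dots,\lambda_m$ even.}
\smallskip

Assume the Claim for the moment. Together with Lemma~\ref{lem:parity}(1) it shows
that $K(N|0)$ vanishes in degree $r$. So we have an exact sequence of
$\GL_N$-modules
\[
0\longrightarrow\Sym^d(\Sym^2\kk^N)\longrightarrow R(N|0)_r\longrightarrow
C(N|0)_r\longrightarrow0,
\]
where the subscript denotes the degree. By a theorem of Boffi \cite{Bo}, the module
$\Sym^d(\Sym^2\kk^N)$ has a good filtration, that is, a filtration by dual Weyl
modules. Hence $\Ext^1_{\GL_N}(\Delta(\lambda),\Sym^d(\Sym^2\kk^N))=0$ for every
Weyl module $\Delta(\lambda)$, see \cite[II.4.13]{Ja}. Highest weight vectors of
weight $\lambda$ correspond to non-zero homomorphisms from $\Delta(\lambda)$, see
\cite[II.2.13]{Ja}. So every highest weight vector of $C(N|0)_r$ lifts to one of
$R(N|0)_r$. By Lemma~\ref{lem:parity}(1) the first $m$ parts of its weight are
even, which the Claim excludes. Thus $C(N|0)_r=0$, and the theorem follows.
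\end{proof}

\begin{proof}[Proof of the Claim]
Suppose that $\lambda$ is such a weight. Lemma~\ref{lem:bound} and $r<p(m+1)$ give
$1\le\lambda_{m+1}\le p-1$. Let $t$ be the least even integer with
$t\ge\lambda_{m+1}$. Then $2\le t\le p-1$, and $\lambda_1,\dots,\lambda_m\ge t$
because these parts are even. If $t\le2n+2$, then \eqref{eq:tail} yields
\[
r\ge tm+t+(p-t)(2n+2-t)=\psi(t)\ge2d_p.
\]
If $t>2n+2$, then $2n+2<p-1$ and $\lambda_{m+1}>2n+2$. Hence
$r>(2n+2)(m+1)=\psi(2n+2)\ge2d_p$. Both conclusions contradict $r<2d_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For $m=0$ we have $G=G^\circ$. If $m$ is odd, then $-\mathrm{id}\in G(\kk)$ has
$\chi=-1$ and acts trivially in even degree, so $R^\chi_{[2d]}=0$. In these cases
Theorem~\ref{thm:A} applies. Let $m>0$ be even. It remains to prove that, for even
$r$,
\begin{equation}\label{eq:twisted}
R^\chi_{[r]}\ne0\quad\Longleftrightarrow\quad r\ge\ro .
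\end{equation}
The number $\ro$ is even. Proposition~\ref{prop:pfaffian} and Lemma~\ref{lem:polar}
show that $R^\chi_{[\ro]}\ne0$. Multiplication by $\form{v_{r+1}}{v_{r+2}}$ then
gives all larger even degrees.

Conversely, let $R^\chi_{[r]}\ne0$. By Lemma~\ref{lem:polar} there are highest
weight vectors of degree $r$ in $R^\chi(N|0)$ and in $R^\chi(0|N)$. Denote their
weights by $\lambda$ and $\mu$. We have $R^\chi(m-1|2n)=0$ by
Proposition~\ref{prop:free}, and $\rho=\varphi_{m-1,2n}$. So Lemma~\ref{lem:bound}
gives
\begin{align*}
r&\ge\rho(t)&&\text{for } t=\min(\lambda_m,2n+1,p),\\
r&\ge\rho(p-s)&&\text{for } s=\min(\mu_{2n+1},m,p).
\end{align*}
By Lemma~\ref{lem:parity}, $t$ is odd and $s\ge2$. If $t<p$, then $r\ge\ro$. If
$t=p$, then $p\le2n+1$, so $\rho(p-2)\ge\ro$ and it suffices to show
$r\ge\rho(p-2)$. This is clear if $\rho(p)\ge\rho(p-2)$. Otherwise $\rho$ is
decreasing on $(-\infty,p-2]$, and $r\ge\rho(p-s)\ge\rho(p-2)$.
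\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $m>0$. By Propositions \ref{prop:free} and \ref{prop:lie}, both $K(m-1|2n)$ and
$C'(m-1|2n)$ vanish. Corollary~\ref{cor:bound} shows that $K_{[2d]}=C'_{[2d]}=0$
for $2d<\rho_{\min}$. If $m=0$, then $K(0|2n)=C'(0|2n)=0$, and
Lemma~\ref{lem:polar} gives the same conclusion for $d\le n$. For $m=0$ and $d>n$
the map $\Psi_d$ is not injective, by Theorem~\ref{thm:A} and because
$d_p(0,n)=n+1$ (see the proof of Corollary~\ref{cor:fft}).

Finally let $m>0$ be even with $2n\le m+p-3$. If $2d\ge\ro$, then $\Psi_d$ is not
surjective, by \eqref{eq:twisted}. For the converse, note that
\[
\rho(t)=\rho(t_0)+(t-t_0)^2,\qquad t_0=\tfrac12(p+2n+1-m),
\]
where $t_0$ is an integer and $t_0\le p-1$. So $\rho_{\min}$ is attained at $1$, at
$2n+1$, or at $t_0$. If it is attained at an even $t_0$, then
$\rho(t_0-1)=\rho_{\min}+1$. In every case $\ro\le\rho_{\min}+1$. As $\ro$ is even,
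$2d<\ro$ implies $2d<\rho_{\min}$.
\end{proof}

The last result is the ortho-symplectic analogue of \cite[Theorem B]{CEKO}.

\begin{corollary}\label{cor:fft}
If $mn=0$ or $m+2n<p$, then $d_p(m,n)=(m+1)(n+1)$. Otherwise
$d_p(m,n)<(m+1)(n+1)$, and the map
$\Psi_d\colon\Br_d(\delta)\to\End_G(V^{\otimes d})$ is neither injective nor
surjective for $d_p(m,n)\le d<(m+1)(n+1)$.
\end{corollary}

\begin{proof}
We have
\[
(m+1)(n+1)-\big(a(m+1)+(p-2a)(n+1-a)\big)=(n+1-a)(m+2a+1-p).
\]
The right hand side is positive for some $a$ in the allowed range exactly if $mn>0$
and $m+2n\ge p$. In the other cases it vanishes for $a=\min(n+1,\frac{p-1}2)$. This
proves the statements about $d_p(m,n)$.

In the given range $\Psi_d$ is not injective by Theorem~\ref{thm:A}, so its image
has dimension less than $\dim\Br_d(\delta)$. Over $\mathbb Q$ the map is injective
in this range by \cite{Zh}. The supergroup $G$ has a smooth, hence flat, model over
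$\mathbb Z[\frac12]$. Therefore the dimension of the invariants cannot drop under
reduction modulo $p$, and $\dim\End_G(V^{\otimes d})\ge\dim\Br_d(\delta)$.
\end{proof}

\begin{remark}
The identity
\[
\rho(t)=m+2n+(t-1)(m-1)+(p-1-t)(2n+1-t)
\]
shows that $\rho_{\min}\ge m+2n$ for $m>0$, with strict inequality if $m\ge2$ and
$n\ge1$. So Theorem~\ref{thm:C} includes the range of \cite[Theorem A]{ES} in every
odd characteristic.
\end{remark}

\begin{remark}
Theorem~\ref{thm:B} does not hold with $\osp(V)$ in place of $\SOSp(V)$. Take
$p=3$, $(m,n)=(3,0)$ and $d=3<d_3(3,0)$. As an $\mathrm{SL}_2$-module,
$V^{\otimes3}$ has the indecomposable tilting summand $T(6)$, which is the tensor
product of $T(3)$ with the Frobenius twist of $T(1)$. This summand decomposes over
the Lie algebra, so the two centralizers differ.
\end{remark}

\begin{remark}
Only the total number of tensor factors enters Lemma~\ref{lem:dict}. Hence Theorems
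\ref{thm:A}, \ref{thm:B} and \ref{thm:C} hold equally for the map from the span of
the Brauer diagrams with $r$ lower and $s$ upper vertices to the morphisms
$V^{\otimes r}\to V^{\otimes s}$, whenever $r+s=2d$.
\end{remark}

\end{document}
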